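\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\eps}{\varepsilon}
\newcommand{\claim}[1]{\par\smallskip\noindent\textit{Claim #1:}}
\newcommand{\mc}[1]{\item[\textbf{#1)}]}

\title{Reduced classes and minimal degree families of any genus on rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
For every rational complex projective surface and all $n>g\ge0$, we determine the minimal degree of an irreducible curve of genus at most $g$ through $n$ general points. The answer comes from an integer optimization problem, and we show that the range $n>g$ cannot be enlarged.
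\end{abstract}

\section{Introduction}

A family of curves on a surface in projective space is measured by three numbers: the degree of its curves, their genus, and the number of general points through which one of them passes. Lubbes and Schicho \cite{LS} considered genus zero and one point. For every rational complex surface they found the minimal degree $v$, and the families attaining it, by a recursion along the adjoint chain. Lubbes then completed the classification for weak Del Pezzo surfaces \cite{L1}, bounded $v$ \cite{L2} and treated real surfaces \cite{L3}. These works all concern covering families of rational curves. Here we drop both restrictions and ask for the minimal degree $v_{g,n}$ of an irreducible curve of geometric genus at most $g$ through $n$ general points.

Counting parameters suggests an answer. Suppose that the surface is parametrized by plane curves of degree $d$ with base points of multiplicities $m_i$. After applying quadratic transformations formally to these numbers, we may assume that $m_1\ge m_2\ge\dots\ge0$ and $d\ge m_1+m_2+m_3$. Let $u_{g,n}$ be the minimum of $da-\sum m_ic_i$ over all integers with
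\begin{equation}\label{eq:u}
\begin{gathered}
c_1\ge c_2\ge\dots\ge0,\qquad a\ge c_1+c_2+c_3,\\
3a-\sum c_i\ge n+1-g,\qquad a(a+3)-\sum c_i(c_i+1)\ge 2n.
\end{gathered}
\end{equation}
Our main result (Theorem~\ref{thm:main}) says that for $n>g$ this count is right, however special the base points are:
\[
v=d-m_1\qquad\text{and}\qquad \min\{v_{g,n},\,nv\}=u_{g,n}.
\]
The term $nv$ is the degree of a union of $n$ curves from a minimal family. When $u_{g,n}=nv$ we compute $v_{g,n}$ by a second finite formula. Together these give, on a resolution $X$ with hyperplane class $D$ and for all $n>g$ with $n\ge2$,
\begin{equation}\label{eq:nef}
v_{g,n}=\min\{\,DC \mid C\text{ nef and big},\ -KC\ge n+1-g,\ C^2-KC\ge2n\,\}.
\end{equation}
For every pair with $1\le n\le g$, the numbers $d,m_i$ no longer determine $\min\{v_{g,n},nv\}$ (Example~\ref{ex:sharp}).

The lower bounds are classical, and the difficulty is to construct irreducible curves. Existence theorems are known for anticanonical surfaces \cite{Ha} and for blowups in general points \cite{GLS}, but we make neither assumption. Instead we use the minimality of the degree twice. It prevents the curves from breaking up when the base points become special, and it makes their class so positive that the required singular points can be imposed.

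The normal form for $(d;m_i)$ goes back to Noether and Jung; see Calabri and Ciliberto \cite{CC} for its history and for the models used in \textsection\ref{sec:fib}. If bigness and the condition on $KC$ are omitted from \eqref{eq:nef}, one obtains the algebraic capacities of Wormleighton \cite{Wo}. Li and Ning \cite{LN} showed that on rational surfaces these depend only on numerical data. They involve neither genus nor irreducibility. Symplectic analogues in genus zero were studied for toric domains in \cite{CW,MS}.

\subsection{Overview}

The problem splits into three cases (Definition~\ref{def:cases}).
\begin{center}\small
\begin{tabular}{|l|l|l|}\hline
case & solution & method\\\hline
$n=1$ & Proposition~\ref{prop:pencil} & specialization of a pencil\\\hline
$n\ge2$, $u_{g,n}<nv$ & Proposition~\ref{prop:C1} & specialization and double points\\\hline
$n\ge2$, $u_{g,n}=nv$ & Proposition~\ref{prop:C2} & sections and bisections\\\hline
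\end{tabular}
\end{center}
In \textsection\ref{sec:red} and \textsection\ref{sec:opt} we study the integer problem, and in \textsection\ref{sec:fam} we relate it to families. The curves are constructed in \textsection\ref{sec:sing} and \textsection\ref{sec:fib}. The results are combined in \textsection\ref{sec:main}.

\subsection{Guide for reading}

Longer proofs are divided into numbered claims, each followed by its justification. We work over $\mathbf{C}$, and the zero class counts as effective. Except in Example~\ref{ex:sharp}, we assume that $n>g\ge0$.

\section{Reduced classes}\label{sec:red}

\begin{definition}\textbf{(polarized surface)}
Let $X$ be a nonsingular projective rational surface with canonical class $K$, and let $D\in\Pic X$ be nef and big. For an embedded surface, $X$ is a resolution and $D$ is the pullback of the hyperplane class. After further blowups we may assume that $X$ is a blowup of $\PP^2$ in $r\ge3$ points, possibly infinitely near. For a class $C$ we put
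\[
s(C)=-KC,\qquad p(C)=\tfrac12(C^2+KC)+1,\qquad \chi(C)=s(C)+p(C).
\]
Thus $\chi(C)=\frac12(C^2-KC)+1$, and $h^0(C)\ge\chi(C)$ if $C$ is nef.
\end{definition}

\begin{definition}\textbf{(markings and reduced classes)}
Let $L,E_1,\dots,E_r$ be the pullbacks of a line and of the exceptional curves. Put
\[
\rho_0=L-E_1-E_2-E_3,\qquad \rho_i=E_i-E_{i+1}\ \ (0<i<r),\qquad \rho_r=E_r.
\]
The \textit{simple roots} are $\rho_0,\dots,\rho_{r-1}$. Their reflections $C\mapsto C+(C\rho_i)\rho_i$ generate a group $W$, which preserves $K$, the intersection product and the \textit{forward cone} $\{C^2\ge0,\ CL\ge0\}$. A \textit{root} is a $W$-translate of a simple root. A \textit{marking} is a $W$-translate of the basis $L,E_1,\dots,E_r$, and we use the same letters for every marking.

A real class $C$ is \textit{reduced} in a marking if $C\rho_i\ge0$ for $0\le i\le r$. For $C=aL-\sum c_iE_i$ this is the first line of \eqref{eq:u}. An integral class is \textit{standard} if it is reduced in some marking.
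\end{definition}

\begin{remark}\label{rem:nagata}\textbf{(general blowups)}
All $r$-fold iterated blowups of $\PP^2$ form one smooth family over an irreducible base. On a very general member, every marking comes from a morphism to $\PP^2$ whose centers are again very general \cite{Na}. By semicontinuity, the classes $E_i$ of any marking are effective on $X$.
\end{remark}

\begin{remark}\label{rem:basis}\textbf{(dual basis)}
For $i\ne j$, the product $\rho_i\rho_j$ is $1$ if $i$ and $j$ are adjacent in the tree with edges $\{1,2\},\{2,3\},\dots,\{r-1,r\}$ and $\{0,3\}$. Otherwise it is $0$. The basis dual to $\rho_0,\dots,\rho_r$ consists of
\[
L,\quad F=L-E_1,\quad Q=2L-E_1-E_2,\quad A_j=3L-E_1-\dots-E_j\ \ (3\le j\le r).
\]
Hence $C=\lambda_0L+\lambda_1F+\lambda_2Q+\sum_{j\ge3}\lambda_jA_j$ with $\lambda_i=C\rho_i$. We have $A_r=-K$ and the following products.
\[
\begin{array}{c|cccc}
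 &L&F&Q&A_j\\\hline
L&1&1&2&3\\ F&1&0&1&2\\ Q&2&1&2&4\\ A_i&3&2&4&9-\min(i,j)
\end{array}
\]
Let $C$ be reduced with $s(C)\ge2$. Then $CA_j\ge s(C)$ for all $j$, so $C$ is nonnegative on the whole dual basis. Therefore $C$ lies in the forward cone, and $C^2=0$ only if $C$ is a multiple of $F$.
\end{remark}

\begin{lemma}\label{lem:red}\textbf{(reduction)}
\begin{itemize}
\mc{a} A nef real class which is integral or big is reduced in some marking.
\mc{b} A $W$-orbit contains at most one reduced class. Let $B$ and $C$ be reduced, with $C$ integral, and let $W_B$ be generated by the simple reflections which fix $B$. Then $B\cdot wC\ge BC$ for all $w\in W$, with equality if and only if $wC\in W_BC$.
\end{itemize}
\end{lemma}

\begin{proof}
For \textbf{a)}, let $C$ be such a class. The numbers $CL$, taken over all markings, are nonnegative. They have a minimum: either they are integers, or $C^2>0$ and only finitely many lie below any bound. Choose a marking which attains it, and sort the $c_i$. The reflection in $\rho_0$ changes $CL$ by $C\rho_0$, so $C\rho_0\ge0$. Finally $c_r\ge0$, since $E_r$ is effective.

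For \textbf{b)}, the difference $wC-C$ is a nonnegative combination of simple roots whenever $C$ is reduced \cite[Proposition~3.12]{Ka}. This gives the uniqueness and the inequality. If $wC\ne C$, then $wC\cdot\rho_i<0$ for some simple root $\rho_i$. Reflecting $wC$ in $\rho_i$ lowers the sum of the coefficients of $wC-C$. It also lowers the product with $B$, unless $B\rho_i=0$. The statement on equality follows by induction.
\end{proof}

\section{Minimal degree classes}\label{sec:opt}

\begin{definition}\textbf{(admissible classes)}
The coordinates $(d;m_1,\dots,m_r)$ of $D=dL-\sum m_iE_i$, in a marking where $D$ is reduced, are the \textit{reduced form} of $D$. A class $C$ is \textit{admissible} for $(g,n)$ if it is standard and
\[
s(C)\ge n+1-g,\qquad \chi(C)\ge n+1.
\]
The class $nF$ is admissible. Admissible classes have $s(C)\ge2$ and lie in the forward cone, so only finitely many have bounded degree $DC$. A \textit{minimizer} is an admissible class of least degree. By Lemma~\ref{lem:red}.b, this degree is the number $u_{g,n}$ defined by \eqref{eq:u}.
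\end{definition}

\begin{definition}\label{def:generic}\textbf{(generic minimizer)}
Fix a minimizer $C_0$. Choose an ample real class $A$ such that $AC_0<1$ and such that the ample class $D'=D+A$ is orthogonal to no root. Choose a marking in which $D'$ is reduced, so that $D'\rho_i>0$ for $i<r$. A \textit{generic minimizer} is an admissible class $C$ which minimizes $D'C$ and is reduced in this marking. It exists by Lemma~\ref{lem:red}.b. It is a minimizer, because $DC\le D'C\le D'C_0<u_{g,n}+1$.

For a generic minimizer we write $\delta=p(C)-g$, and we let $t$ be the largest index with $\lambda_t>0$. Note that
\begin{equation}\label{eq:slack}
\chi(C)-\delta=s(C)+g\ge n+1.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:gaps}\textbf{(gaps)}
Let $C$ be a generic minimizer with $\delta\ge1$ and $t\ge3$. Then $\lambda_i\ge\delta$ for all $i<t$.
\end{lemma}

\begin{proof}
\claim{1} If $\theta$ is a positive root and $C-\theta$ is reduced, then $C\theta\ge\delta$.

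We have $s(C-\theta)=s(C)$ and $\chi(C-\theta)=\chi(C)-C\theta-1$. If $C\theta<\delta$, then $C-\theta$ is admissible by \eqref{eq:slack}. This is impossible, since $D'\theta>0$.

\claim{2} We have $\lambda_i\ge1$ for all $i<t$.

Otherwise let $J\subset\{0,\dots,t-1\}$ be a connected component of the subgraph where $\lambda_i=0$. Since $C^2>0$, the roots $\rho_i$ with $i\in J$ span a negative definite lattice. So $J$ is a Dynkin diagram. Its highest root $\theta$ satisfies $C\theta=0$ and $\theta\rho_i\le0$ for $i\in J$.

A vertex $j\notin J$ which is adjacent to $J$ has $\lambda_j\ge1$, and $\theta\rho_j$ is the coefficient in $\theta$ of its unique neighbour in $J$. In type $A$ all coefficients are $1$. In type $D$ the neighbour is an end vertex, and in types $E_6,E_7$ it is the end of a longest arm, so its coefficient is again $1$. In type $E_8$ we have $J=\{0,\dots,7\}$, $j=8$ and coefficient $2$. In that case
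\[
2\le s(C)=\sum_{i\ge8}(9-i)\lambda_i\le\lambda_8.
\]
Thus $C-\theta$ is always reduced, contrary to claim 1.

\claim{3} The lemma holds.

For $i<t$, every neighbour $j$ of $i$ satisfies $j\le t$, so $\lambda_j\ge1$. Hence $C-\rho_i$ is reduced, and claim 1 applies.
\end{proof}

\begin{lemma}\label{lem:pos}\textbf{(positivity)}
Let $C$ be as in Lemma~\ref{lem:gaps}, and let $M\in\Pic X$ be nef and nonzero.
\begin{itemize}
\mc{a} We have $CM\ge4$ and $C^2\ge12\delta$.
\mc{b} We have $CM+s(C)>6\delta$.
\mc{c} If $M$ is not in the $W$-orbit of $F$, then $CM\ge3\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:red} it suffices to prove the bounds for the reduced class in the orbit of $M$, which we again call $M$. Since $M^2\ge0$, it is not a combination of the $A_j$ with $j\ge10$ alone. From Remark~\ref{rem:basis} and Lemma~\ref{lem:gaps} we get
\begin{gather*}
CF=\lambda_0+\lambda_2+2\sum_{j\ge3}\lambda_j\ge2\delta+2,\\
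CL,\,CQ\ge\max\{CF,4\delta\},\qquad CA_j\ge9\delta\quad(j\le9).
\end{gather*}
Hence $CM\ge\min\{CF,9\delta\}\ge4$. Also $C^2\ge\lambda_0CL+\lambda_1CF+\lambda_2CQ\ge12\delta$.

If $t\ge5$, then $\sum_{j\ge3}\lambda_j\ge2\delta+1$. So $CM>6\delta$, which gives \textbf{b)} and \textbf{c)}. If $t\le4$, then $CA_j\ge s(C)\ge9\delta$ for all $j$. This gives \textbf{b)}, and it shows that $CM\ge4\delta$ unless $M=F$.
\end{proof}

\begin{proposition}\label{prop:zero}\textbf{(genus zero)}
\begin{itemize}
\mc{a} For $(g,n)=(0,1)$ the class $F$ is a generic minimizer, and $u_{0,1}=d-m_1$.
\mc{b} The number $u_{0,n}$ is the minimum of $n(d-m_1)$ and of the numbers
\[
\lambda_0d+\lambda_1(d-m_1)+\lambda_2(2d-m_1-m_2),
\]
where $\lambda_i\in\mathbf{Z}_{\ge0}$, $\lambda_0+\lambda_2\ge1$ and $3\lambda_0+2\lambda_1+4\lambda_2\ge n+1$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $C$ be a generic minimizer for $g=0$, so that $\delta=p(C)$. Suppose that $t\ge3$. Then $C-A_t$ is reduced, and
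\[
2\delta-2=C(C+K)=C(C-A_t)\ge\lambda_0CL\ge0.
\]
So $\delta\ge1$, and Lemma~\ref{lem:gaps} gives $2\delta-2\ge4\delta^2$, which is absurd. Thus $C=\lambda_0L+\lambda_1F+\lambda_2Q$. By Lemma~\ref{lem:red}.b, the class with the same coordinates in a marking where $D$ is reduced is also a minimizer.

If $\lambda_0+\lambda_2\ge1$, then the table of products gives $p(C)\ge0$. Admissibility then means $s(C)\ge n+1$. If $\lambda_0=\lambda_2=0$, it means $\lambda_1\ge n$. This proves \textbf{b)}. Part \textbf{a)} follows, because a reduced class has no larger product with $F$ than with $L$ or $Q$.
\end{proof}

\section{Families}\label{sec:fam}

\begin{definition}\textbf{(family and minimal degree)}
A \textit{$(g,n)$-family} of class $C$ is an irreducible locally closed subset of $|C|$, of dimension at least $n$, whose members are integral curves of geometric genus at most $g$. The condition on the dimension says that a member passes through $n$ general points. The \textit{degree} of the family is $DC$.

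Let $v_{g,n}$ be the least degree of a $(g,n)$-family, and put $v=v_{0,1}$. A family which attains $v_{g,n}$ is \textit{optimal}. Taking strict transforms shows that $v_{g,n}$ does not change if we blow up $X$ and pull back $D$.
\end{definition}

\begin{lemma}\label{lem:low}\textbf{(lowerbound)}
The class $C$ of a $(g,n)$-family is nef and admissible, and it is big if $n\ge2$. Moreover $u_{g,n}\le\min\{v_{g,n},nv\}$.
\end{lemma}

\begin{proof}
An integral curve which moves is nef, hence standard. If $n\ge2$, then two members meet in a general point, so $C^2>0$.

Let $h\le g$ be the geometric genus of a general member. Let $N$ be the normal sheaf of its normalization map, modulo torsion. This is a line bundle of degree at most $2h-2+s(C)$, and the tangent space of the family injects into $H^0(N)$ (\cite{AC}; see also \cite[\textsection3.B]{HM}). Since $h^0(N)\ge n>h$, the bundle $N$ is nonspecial. Hence $n\le s(C)+h-1$. So $s(C)\ge n+1-g$, and $\chi(C)\ge s(C)+h\ge n+1$.

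Finally, if $M$ is the class of a $(0,1)$-family, then $M^2\ge0$ and $s(M)\ge2$. Hence $nM$ is admissible for $(g,n)$.
\end{proof}

\begin{lemma}\label{lem:spec}\textbf{(specialization)}
Let $C$ be reduced in some marking, with $s(C)\ge2$. Suppose that $C^2>0$ or $C=F$, and put $N=\chi(C)-1$. Then $X$ carries one of the following:
\begin{itemize}
\item[(i)] a $(0,1)$-family of class $M$ such that $C-NM$ is effective;
\item[(ii)] a $(p(C),N)$-family of class $M$ such that $C-M$ is effective.
\end{itemize}
\end{lemma}

\begin{proof}
\claim{1} On a very general blowup, $h^0(C)=\chi(C)$ and $|C|$ has a nonsingular irreducible member.

By Remark~\ref{rem:nagata} we may assume that the marking comes from the morphism to $\PP^2$. The case $C=F$ is clear. Otherwise, first blow up $r$ distinct points of a nonsingular cubic, with strict transform $\Gamma$. The classes $L,F,Q$ are nef, and $A_j=\Gamma+E_{j+1}+\dots+E_r$. Since $C\Gamma>0$ and $CE_i\ge0$, the class $C$ is nef.

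On a rational surface with effective anticanonical class, a nef class with $-KC\ge2$ is base point free and has $h^1=0$ \cite[Theorem~III.1(a)]{Ha}. As $C^2>0$, a general member is nonsingular and irreducible. Since $h^1(C)=h^2(C)=0$, these properties persist on an open set of blowups.

\claim{2} On $X$ there is a linear system $\Lambda\subset|C|$ of dimension $N$ such that the geometric genera of the distinct components of any member add up to at most $p(C)$.

Join $X$ to a very general blowup by a family over a nonsingular curve. The direct image of the line bundle of class $C$ is locally free of rank $\chi(C)$. Its fibre at the point corresponding to $X$ injects into $H^0(X,C)$, and this defines $\Lambda$. Each member of $\Lambda$ is a limit of nonsingular irreducible curves of genus $p(C)$. Each of its components is dominated by a component of a semistable limit, and the bound follows.

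\claim{3} The lemma holds.

Remove the fixed part of $\Lambda$. If the general member of what remains is integral, we have (ii). Otherwise, by Bertini's theorem, it consists of at least $N$ distinct members of a pencil, which is linear because $X$ is rational. If $h$ is their geometric genus, then $Nh\le p(C)<N$. So $h=0$, and we have (i).
\end{proof}

\begin{proposition}\label{prop:pencil}\textbf{(optimal pencil)}
We have $v=d-m_1$, and $v$ is attained by the fibres of a morphism $X\to\PP^1$ with rational general fibre.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:zero}.a, the class $F$ is a generic minimizer. Lemma~\ref{lem:spec} gives a $(0,1)$-family of class $M$ with $F-M$ effective. By Lemma~\ref{lem:low}, $M$ is admissible. Since $D'$ is ample, we get $M=F$. Thus $v=u_{0,1}$. As $F^2=0$, the members of the family are fibres of a morphism.
\end{proof}

\begin{definition}\label{def:cases}\textbf{(case distinction)}
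By Lemma~\ref{lem:low}, exactly one of the following holds.
\begin{center}
\begin{tabular}{|l|l|}\hline
C0 & $n=1$, and hence $g=0$\\\hline
C1 & $n\ge2$ and $u_{g,n}<nv$\\\hline
C2 & $n\ge2$ and $u_{g,n}=nv$\\\hline
\end{tabular}
\end{center}
\end{definition}

\section{Families in minimal degree classes}\label{sec:sing}

We write $\FF_e$ for the Hirzebruch surface with a section $S$ of square $-e$. Its fibre class is denoted by $F$, and we put $H=S+eF$.

\begin{proposition}\label{prop:C1}\textbf{(case C1)}
If C1, then $v_{g,n}=u_{g,n}$.
\end{proposition}

\begin{proof}
Let $C$ be a generic minimizer, and write $\chi=\chi(C)$ and $s=s(C)$. By Lemma~\ref{lem:low} it suffices to find a $(g,n)$-family of degree at most $DC$.

\claim{1} We have $C^2>0$, and $|C|$ has a nonsingular irreducible member $C_1$.

If $C^2=0$, then $C=\lambda_1F$ with $\lambda_1\ge n$. Lemma~\ref{lem:spec} applied to $F$ then gives $DC\ge nv$, contrary to C1. So Lemma~\ref{lem:spec} applies to $C$, and alternative (i) is excluded for the same reason.

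Let $h\le p(C)<\chi-1$ be the geometric genus of a general member of the family in (ii). Lemma~\ref{lem:low} for the pair $(h,\chi-1)$ gives $s(M)\ge\chi-h\ge s$ and $\chi(M)\ge\chi$. So $M$ is admissible, and $M=C$ because $D'$ is ample. Now $s\ge\chi-h$ forces $h=p(C)$, so the general member is nonsingular.

\smallskip
In particular $C$ is nef and big. If $\delta\le0$, then the nonsingular members of $|C|$ form the required family. From now on let $\delta\ge1$.

\claim{2} If $t\le2$, then $C$ is the pullback of a class on a nonsingular surface $X_0$ of Picard number at most $3$.

Contract $(-1)$-curves orthogonal to $C$ until none is left. This gives a morphism $X\to X_0$ with total exceptional classes $G_j$, and $C$ is a pullback. For $i\ge3$ the effective class $E_i$ is orthogonal to $C$. Write $E_i=Z+\sum x_jG_j$, where $Z$ is the pullback of an effective divisor on $X_0$. The components of that divisor have negative square and are not $(-1)$-curves. So $KZ\ge0$, and $Z^2<0$ unless $Z=0$.

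From $KE_i=-1$ we get $\sum x_j\ge1$. From $E_i^2=-1$ we then get $Z^2=\sum x_j^2-1\ge0$. Hence $Z=0$, so the $G_j$ span a lattice of rank at least $r-2$.

\claim{3} The proposition holds if $t\le2$.

The surface $X_0$ is $\PP^2$, or $\FF_e$, or the blowup of $\FF_e$ with $e\ge1$ at a point outside $S$, with exceptional curve $G$. Accordingly $C$ is a nonnegative integral combination of the line class, or of $H,F$, or of $H,F,H-G$. These classes are base point free, with nonsingular rational general members. So $|C|$ contains a nodal union of nonsingular rational curves, each with negative canonical degree. This union is connected, because $C$ is nef and big. Its dual graph has first Betti number $p(C)\ge\delta$.

Choose $\delta$ nodes whose removal leaves the graph connected. We use Severi's theorem in the form of \cite{Ta}: if all components of a nodal curve on a rational surface have negative canonical degree, then its nodes can be smoothed independently, and each node that is kept imposes one condition. We keep the chosen nodes and smooth the others. This gives integral curves of genus $g$, in a family of dimension at least $\chi-1-\delta$. By \eqref{eq:slack} this is at least $n$.

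\smallskip
Now let $t\ge3$. Choose very general points $x_1,\dots,x_\delta\in X$. Let $\Lambda\subset|C|$ consist of the curves which are singular at all $x_j$, and let $B$ be its fixed part. By Lemma~\ref{lem:pos}.a,
\begin{equation}\label{eq:dim}
\dim\Lambda\ge\chi-1-3\delta\ge\tfrac12C^2+1-3\delta>1.
\end{equation}

\claim{4} The divisor $B$ contains none of the $x_j$.

Suppose that it contains one. By symmetry it contains all of them. Very general points impose independent conditions on every complete linear system, so $h^0(B)\ge\delta+1$. Let $M$ be the moving part of $|B|$. It is nef and nonzero, and $h^0(C-M)\ge\chi-3\delta$ by \eqref{eq:dim}.

We have $CM\ge3\delta$. This is Lemma~\ref{lem:pos}.c, unless $M$ is in the orbit of $F$. In that case $M$ is primitive with square zero, so $h^0(M)=2$ and $\delta=1$, and Lemma~\ref{lem:pos}.a applies.

Since $h^0(-M)=0$, the space $H^0(C-M)$ injects into the sections of a line bundle of degree $C^2-CM$ on $C_1$. We apply Riemann--Roch if this bundle is nonspecial and Clifford's theorem if it is special. With Lemma~\ref{lem:pos}.b we obtain
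\[
h^0(C-M)\le\max\bigl\{\chi-1-CM,\ \chi-\tfrac12(CM+s)\bigr\}<\chi-3\delta,
\]
which is a contradiction.

\claim{5} The general member of the moving part of $\Lambda$ is integral.

Otherwise it consists of at least $\dim\Lambda$ members of a pencil. Each of them has product at least $4$ with $C$, by Lemma~\ref{lem:pos}.a. So $C^2\ge4\dim\Lambda\ge2C^2+4-12\delta$. This contradicts $C^2\ge12\delta$.

\claim{6} The proposition holds if $t\ge3$.

The curves in claim 5 have class $M=C-B$, and they are singular at all $x_j$ by claim 4. Since $X$ is rational, $p(M)=h^0(K+M)\le h^0(K+C)=p(C)$. So their geometric genus is at most $p(C)-\delta=g$.

Now let the points vary. As $\Pic X$ is countable, one class $M$ occurs for a dense set of tuples. Consider the pairs formed by an integral curve in $|M|$ and a $\delta$-tuple of its distinct singular points. By \eqref{eq:dim} they form a constructible set of dimension at least $(\chi-1-3\delta)+2\delta\ge n$. An integral curve has finitely many singular points. So the curves which occur contain a $(g,n)$-family, of degree $DM\le DC$.
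\end{proof}

\section{Families of sections and bisections}\label{sec:fib}

In this section $n\ge2$, and $F$ is the fibre class of a fixed morphism $X\to\PP^1$ as in Proposition~\ref{prop:pencil}.

\begin{definition}\label{def:model}\textbf{(models)}
A \textit{model} is a birational morphism $X\to\FF_e$ over $\PP^1$. Up to isomorphism there are finitely many. We denote the centers of a model by $q_i$ and its total exceptional classes by $G_i$. A center is \textit{proper} if it is not infinitely near to another. A center lies on a curve if it lies on the strict transform of that curve. We put
\[
\sigma_n=\min_{\text{models}}\Bigl(DH+v\cdot\max\bigl\{0,\lceil\tfrac{n-1-e}{2}\rceil\bigr\}\Bigr).
\]
A \textit{tangent chain} is a sequence of centers $q_1,\dots,q_{2e+2}$ of a model with $e>n$, of the following kind. They are the first points of a nonsingular germ which is simply tangent to a fibre at a point $q_1\notin S$. Let $\beta_n$ be the minimum of $D(2H-G_1-\dots-G_{2e+2})$ over all tangent chains, with $\beta_n=\infty$ if there is none.
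\end{definition}

\begin{lemma}\label{lem:sec}\textbf{(sections and bisections)}
\begin{itemize}
\mc{a} The number $\sigma_n$ is the least degree of a nef class $C$ with $CF=1$ and $\chi(C)\ge n+1$. It is also the least degree of a $(0,n)$-family of sections.
\mc{b} If $n=g+1$, then $v_{g,n}\le\beta_n$.
\end{itemize}
\end{lemma}

\begin{proof}
A nef class with $CF=1$ is positive on exactly one component of each fibre, and this component has multiplicity one. Contracting the other components gives a model in which $C=H+jF$ with $j\ge0$. This system has dimension $\chi(C)-1=e+2j+1$, and its general member is a section. This proves \textbf{a)}.

For \textbf{b)}, take a tangent chain. Choose coordinates $(x,y)$ on $\FF_e\setminus S$ in which the sections in $|H|$ are the graphs of the polynomials of degree at most $e$, and $q_1$ lies over $x=0$. The germ is $y=h(x)+\sqrt{x}\,\phi(x)$ with $\phi(0)\ne0$. After subtracting a polynomial from $y$ and rescaling, we have $h\equiv0\bmod x^{e+1}$ and $\phi(0)=1$.

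Let $P$ and $R$ be polynomials with
\[
P(0)=1,\quad \deg P\le2g+1,\quad \deg R\le e-1-g,\quad R\equiv\phi P^{-1/2}\bmod x^e.
\]
The curve $y^2=xPR^2$ is integral, has class $2H$ and has geometric genus at most $g$. It is nonsingular at $q_1$ and meets the germ with multiplicity at least $2e+2$. So it passes through the whole chain. Each such curve arises from only finitely many $P$. It remains to show that the possible $P$ form a set of dimension at least $g+1$.

The condition on $P$ is that the coefficients of $x^{e-g},\dots,x^{e-1}$ in $\phi P^{-1/2}$ vanish. These are $g$ polynomial equations in $2g+1$ unknowns, so it suffices to find one solution. Restrict to $P=1+a_1x+\dots+a_gx^g$ and give $a_i$ weight $i$. The top weight parts of the equations are the coefficients $z_{e-g},\dots,z_{e-1}$ of $z=P^{-1/2}$. From $2Pz'+P'z=0$ we get
\[
2l\,z_l=-\sum_{i=1}^g(2l-i)\,a_i\,z_{l-i}.
\]
If $g$ consecutive coefficients vanish, then $z$ is therefore a polynomial, and so $P=1$. Hence the $g$ homogenized equations have no common zero at infinity in weighted projective $g$-space. They do have a common zero, and it is an affine solution.
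\end{proof}

\begin{proposition}\label{prop:C2}\textbf{(case C2)}
Suppose C2. Let $C$ be a nef and big admissible class with $DC<\sigma_n$. Then $n=g+1$ and $DC\ge\beta_n$.
\end{proposition}

\begin{proof}
Put $\tau=v/2$. Every reducible fibre contains two $(-1)$-curves, or one of multiplicity at least two. So it contains a $(-1)$-curve of degree at most $\tau$. Contracting such curves repeatedly, we obtain a model in which $\mu_i=DG_i$ satisfies $0\le\mu_i\le\tau$. Put $\eps_i=\tau-\mu_i$. Then
\[
D+\tau K=kF+\sum\eps_iG_i
\]
for some number $k$. Write $C=bH+jF-\sum c_iG_i$ and $s=s(C)$. We have $j\ge0$ and $c_i\ge0$, and $b\ge2$ by Lemma~\ref{lem:sec}.a. Moreover
\begin{equation}\label{eq:deg}
DC=\tau s+bk+\sum\eps_ic_i,\qquad s+\sum c_i=b(e+2)+2j.
\end{equation}
The strict transform of $S$ has nonnegative degree, which means that
\begin{equation}\label{eq:S}
DH=\tau(e+2)+k\le4\tau+2k-\sum_{q_i\in S}\mu_i.
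\end{equation}

Call a center $q_i$ \textit{used} if $c_i>0$. The $c_i$ and the $\mu_i$ satisfy the proximity inequalities. So the least $\eps_i$ at a used center is attained at a proper used center $q_1$, and we call it $\eps$. If no center is used, we put $\eps=\tau$.

\claim{1} We have $e\ge n$. If $e=n$, then some center is used and $q_1\in S$.

Suppose not. If $n-1-e$ is even, consider the sections in $|H+\frac{n-1-e}{2}F|$. Otherwise consider the sections in $|H+\frac{n-e}{2}F|$, and let them pass through $q_1$ if some center is used. In each case we get
\[
\sigma_n\le\tau(n+1)+k+\eps.
\]
By C2 we have $\sigma_n\ge v_{g,n}\ge2n\tau$. Hence $k+\eps\ge\tau(n-1)$, and in particular $k\ge0$. Since $s\ge2$ and $s+\sum c_i\ge4$, formula \eqref{eq:deg} gives
\[
DC\ge2\tau+2k+2\eps\ge\tau(n+1)+k+\eps\ge\sigma_n,
\]
a contradiction.

\claim{2} We have $s=b=2$. Hence $n=g+1$ and $\sum c_i=2e+2+2j\ge6$.

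By claim 1 and \eqref{eq:S}, we have $k\ge\tau(e-2)\ge0$ and $\sigma_n\le DH\le4\tau+2k$. So $s\le3$, and some center is used. We now take $|H|$ if $q_1\in S$, and $|H-G_1|$ if $q_1\notin S$. Both have dimension at least $n$, and \eqref{eq:S} gives
\[
\sigma_n\le4\tau+2k-\mu_1=3\tau+2k+\eps.
\]
This excludes $s=3$. Next, $k+\eps\ge\tau$. This is clear for $e\ge3$. For $e=2=n$ we have $q_1\in S$, so $k\ge\mu_1$. Thus $b\ge3$ would give $DC\ge2\tau+3k+2\eps\ge\sigma_n$.

\claim{3} After possibly changing the model, the following holds. We have $e>n$, no used center lies on $S$, and $\eps_i\ge0$ for every center which is not proper. Moreover $\eps_i+\eps_{i'}\le\sum\eps_lc_l$ for any two used centers $q_i,q_{i'}$.

If no used center lies on $S$, this follows from claim 1. So let $q_i\in S$ be used, and let $q_{i'}$ be another used center. If $q_{i'}\in S$ we take $|H|$, and if $q_{i'}$ is proper and not on $S$ we take $|H-G_{i'}|$. In both cases \eqref{eq:S} gives
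\[
\sigma_n\le4\tau+2k-\mu_i-\mu_{i'}=2\tau+2k+\eps_i+\eps_{i'}\le DC.
\]
Hence $q_1$ is the only used center on $S$, and all other used centers are infinitely near to it.

Apply the elementary transformation at $q_1$. It replaces $e,G_1,k,\eps_1,c_1$ by
\[
e+1,\qquad F-G_1,\qquad k+\eps,\qquad -\eps,\qquad 2-c_1\le1,
\]
and it leaves the other $G_i,\eps_i,c_i$ unchanged. The new center is proper and lies outside $S$. Formulas \eqref{eq:deg} and \eqref{eq:S} hold in every model. Regard $\sum\eps_lc_l$ as a sum of $\sum c_l\ge6$ terms. At most one term equals $-\eps$, and the others are at least $\eps$. So after removing two terms, the remaining sum is nonnegative.

\claim{4} The used centers have $c_i=1$, and the first $2e+2$ of them form a tangent chain.

Suppose that a section in $|H|$ passes through two used centers $q_i,q_{i'}$. These sections form a family of dimension $e-1\ge n$. By \eqref{eq:S} and claim 3, their degree is at most $\tau e+k+\eps_i+\eps_{i'}\le DC$, which is impossible. Hence all proper used centers lie on one fibre, and every used center in their first neighbourhood lies on this fibre too.

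As $C$ is nef and $CF=2$, the $c_i$ of the centers on this fibre add up to at most $2$. Since $\sum c_i\ge6$, some used center is not proper. So there are exactly two used centers on the fibre, one infinitely near to the other, and both have $c_i=1$. By the proximity inequalities, at most one used center is proximate to any given one. So the used centers have $c_i=1$ and lie on a nonsingular germ. This germ has contact exactly $2$ with the fibre.

\smallskip
Number the used centers along the germ. By \eqref{eq:deg},
\[
\beta_n\le D(2H-G_1-\dots-G_{2e+2})=DC-\sum_{i>2e+2}\eps_ic_i\le DC.\qedhere
\]
\end{proof}

\section{Minimal degree families on rational surfaces}\label{sec:main}

\begin{theorem}\label{thm:main}\textbf{(minimal degree and optimal families)}
Let $D$ be a nef and big class on a nonsingular complex projective rational surface $X$, with reduced form $(d;m_1,\dots,m_r)$. Let $n>g\ge0$, and let C0, C1, C2 be as in Definition~\ref{def:cases}.
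\begin{itemize}
\mc{a} If C0, then $v=u_{0,1}=d-m_1$.
\mc{b} If C1, then $v_{g,n}=u_{g,n}$.
\mc{c} If C2, then $v_{g,n}=\sigma_n$ for $n\ge g+2$, and $v_{g,n}=\min\{\sigma_n,\beta_n\}$ for $n=g+1$.
\mc{d} In all cases $\min\{v_{g,n},nv\}=u_{g,n}$. If $n\ge2$, then $v_{g,n}$ is the least degree $DC$ of a nef and big class $C$ with
\[
-KC\ge n+1-g\qquad\text{and}\qquad C^2-KC\ge2n.
\]
\mc{e} Suppose C0 or C1, and fix a marking in which $D$ is reduced. A $(g,n)$-family is optimal if and only if its class is $wC$, where $w\in W_D$ and $C=aL-\sum c_iE_i$ attains the minimum subject to \eqref{eq:u}.
\end{itemize}
\end{theorem}

\begin{proof}
Parts \textbf{a)} and \textbf{b)} are Propositions~\ref{prop:pencil} and~\ref{prop:C1}. For $n\ge2$, let $\omega$ be the least degree of a class as in \textbf{d)}. Lemmas~\ref{lem:red} and~\ref{lem:low} give
\[
u_{g,n}\le\omega\le v_{g,n}.
\]
In case C1 these are equalities. In case C2, let $\omega'$ be the value claimed in \textbf{c)}. Then $v_{g,n}\le\omega'$ by Lemma~\ref{lem:sec}, and $\omega'\le\omega$ by Proposition~\ref{prop:C2}. This proves \textbf{c)} and \textbf{d)}.

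The formula in \textbf{d)} also holds before the auxiliary blowups of \textsection\ref{sec:red}. Indeed, the argument for the inequalities in Lemma~\ref{lem:low} does not use those blowups, and classes as in \textbf{d)} pull back to such classes.

Part \textbf{e)} follows from Lemma~\ref{lem:low} and the statement on equality in Lemma~\ref{lem:red}.b.
\end{proof}

\begin{remark}\textbf{(comparison and scope)}
Part \textbf{a)} is a closed form of the recursion in \cite{LS}. For instance, if $m_3>0$, then passing to the adjoint lowers $d$ by $3$ and each positive $m_i$ by $1$, so it lowers $v$ by $2$. For $g=0$ and all $n$, the number $u_{0,n}$ is given by Proposition~\ref{prop:zero}. That proposition also yields
\[
u_{g,n}\le u_{0,n}<2d-m_1-m_2+\tfrac12nv.
\]
So on a given surface C2 occurs for only finitely many pairs $(g,n)$. In that case we determine the minimal degree and construct a family attaining it, but we do not list all optimal families.
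\end{remark}

\section{Examples of minimal degree families}

\begin{example}\textbf{(case C1)}
The last example in \cite{LS} is a surface of degree $8$ with reduced form $(19;7,6,6,6,6,6,6,6,6,4)$. We recover $v=19-7=12$. Proposition~\ref{prop:zero} gives $v_{0,2}=19$ and $v_{0,3}=25$.

For $(g,n)=(1,2)$, note that $DC=CF+6s(C)+2c_{10}$. If $s(C)\ge3$, then $DC\ge18$. A reduced admissible class with $s(C)=2$ has $p(C)\ge1$, hence $CF\ge2$ and $DC\ge14$. The class $A_7$ attains this bound, so $v_{1,2}=14$.
\end{example}

\begin{example}\textbf{(case C2)}
Let $2\le n=g+1<e$, and blow up $\FF_e$ in the $2e+2$ points of a tangent chain. Put $D=2H-\sum G_i=-K+(e-2)F$. This class has square $2e-2$ and an integral member, by the proof of Lemma~\ref{lem:sec}.b. So it is nef and big, and $v=DF=2$.

A section passes through at most the first point of the chain, so $\sigma_n=2e-1$. A class with $CF\ge2$ and $s(C)\ge2$ has degree at least $2e-2\ge nv$. Hence C2 holds and $v_{g,n}=\beta_n=2e-2$. So the bisections in Theorem~\ref{thm:main}.c are needed.
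\end{example}

\begin{example}\label{ex:sharp}\textbf{(the range $n>g$ is optimal)}
Let $1\le n\le g$. We give two polarized surfaces with the same reduced form and different values of $\min\{v_{g,n},nv\}$. Both are blowups of distinct points on a nonsingular cubic, with strict transform $\Gamma$. If the points are very general on the cubic, then $\Pic X\to\Pic\Gamma$ is injective. In that case no curve is disjoint from $\Gamma$, and the class $M$ of any family has $s(M)\ge1$.

For $n=1$, take $r=9$ and $D=L-3K$, so that $v=7$. For very general points we have $v_{g,1}\ge4$. For the base points of a pencil of cubics we have $v_{g,1}\le3$.

For $n\ge2$, take $r=2n+7$ and $D=(n-1)F+\Gamma$. This class is reduced and nef, with $D\Gamma=0$, $D^2=2n-2$ and $nv=2n$. Let the points be very general, and let $M$ be the class of a $(g,n)$-family. Then $MF\ge1$ and $DM=s(M)+(n-1)MF$. If $MF\ge2$, then $DM\ge2n-1$. If $MF=1$, then the curves are rational, so $s(M)\ge n+1$ and $DM\ge2n$. Thus $v_{g,n}\ge2n-1$.

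Now choose the points so that $D$ restricts to the trivial bundle on $\Gamma$. Since $h^1((n-1)F)=0$, the system $|D|$ is base point free of dimension $n$. Its general member is nonsingular and irreducible of genus $n\le g$. Thus $v_{g,n}\le2n-2$.
\end{example}

\end{document}
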